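\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{On finite regradings of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous components of a graded algebra can often be relabelled by elements of a finite group. Gordienko and Schnabel proved that this is possible for all elementary gradings on $M_n(F)$ when $n\leqslant 3$, and impossible for some of them when $n\geqslant 349$. Gordienko and Pekarsky lowered $349$ to $14$. Both constructions rely on an infinite finitely presented group without non-trivial finite quotients. We give a short self-contained proof which lowers the bound to $6$. The counterexample is built from three explicit permutations of $\mathbb Q$, and the eight cases of the original argument for $n=3$ are replaced with one construction in the symmetric group $S_5$.
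\end{abstract}

\maketitle

\section{Introduction}

Many properties of a graded algebra depend only on its decomposition into homogeneous components, and not on the labels that the components carry. One is then free to look for the most convenient labels.

Throughout, $F$ is an arbitrary field. By a \textit{grading} of an $F$-algebra $A$ by a (semi)group $S$ we mean a vector space decomposition $A=\bigoplus_{s\in S}A^{(s)}$ in which $A^{(s)}A^{(s')}\subseteq A^{(ss')}$ for all $s,s'\in S$. The nonzero elements of the \textit{component} $A^{(s)}$ are said to have \textit{degree} $s$.

\begin{definition}[{\cite[Definition~1.4]{GS}}]\label{DefWeak}
A \textit{weak equivalence} between gradings $A=\bigoplus_{s\in S}A^{(s)}$ and $B=\bigoplus_{t\in T}B^{(t)}$ is an algebra isomorphism $A\to B$ under which the image of every nonzero component of $A$ is a component of $B$. A grading \textit{can be regraded} by $T$ if it is weakly equivalent to some $T$-grading.
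\end{definition}

A finite dimensional algebra graded by a locally residually finite group can be regraded by a finite group~\cite[Proposition~1.2]{DNRV}. Some restriction on the group is necessary, as an example of M.\,V.~Clase, E.~Jespers, and \'A.~del R\'\i o~\cite[Example~2]{CJR} shows. That example has nonzero nilpotent ideals. A.~Gordienko and O.~Schnabel found examples among the elementary gradings on full matrix algebras (see Section~\ref{SectionPreliminaries}) and asked how small the matrices can be.

\begin{problem}[{\cite[Problem~1.7]{GS}}]\label{ProblemOmega}
Describe the set $\Omega$ of positive integers $n$ for which all elementary gradings on $M_n(F)$ can be regraded by finite groups.
\end{problem}

Their main result~\cite[Theorem~1.8]{GS} states that $\Omega=\lbrace 1,\dots,n_0\rbrace$ with $3\leqslant n_0\leqslant 348$. For the upper bound they realize an arbitrary finitely presented group as the universal group of an elementary grading, and apply this to a presentation of Thompson's infinite simple group $G_{2,1}$. In 2025 A.\,S.~Gordienko and A.\,I.~Pekarsky~\cite[Theorem~7.7]{GP} obtained $n_0\leqslant 13$ from Higman's group. Their argument depends on the theorem of G.~Higman~\cite{Higman} that this group is non-trivial and has no non-trivial finite quotients.

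Our purpose is to give an elementary proof of the following stronger statement.

\begin{theorem}\label{TheoremMain}
We have $\Omega=\lbrace 1,\dots,n_0\rbrace$ where $3\leqslant n_0\leqslant 5$. Moreover, for $n\leqslant 3$ each elementary grading on $M_n(F)$ is weakly equivalent to an elementary grading by a finite group, while for each $n\geqslant 6$ some elementary grading on $M_n(F)$ cannot be regraded even by a finite semigroup.
\end{theorem}

The proof uses neither universal groups nor group presentations, and it quotes nothing beyond the structure of finitely generated abelian groups. We do not decide here whether $4$ and $5$ belong to $\Omega$.

The obstruction behind the upper bound is classical: an element of a finite group that is conjugate to its square is a power of its square. Relations of this kind underlie the groups of Higman~\cite{Higman} and G.~Baumslag~\cite{Baumslag}, and H.~Dietrich and I.\,M.~Wanless~\cite{DW} used Baumslag's group in the analogous problem for partial Latin squares. The saving here comes from asking less of the grading group. It may have many finite quotients, provided that one inequality fails in all of them. Such a group can be given by explicit permutations, and the inequality is then verified by evaluating both sides at a point.

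In Section~\ref{SectionPreliminaries} we fix the terminology. In Section~\ref{SectionCriterion} we express regradability through the tuple that defines an elementary grading. In Section~\ref{SectionSmall} we treat $M_6(F)$ (Theorem~\ref{TheoremSix}) and $M_3(F)$ (Theorem~\ref{TheoremThree}), and deduce Theorem~\ref{TheoremMain}.

\section{Preliminaries}\label{SectionPreliminaries}

We write $e_{ij}$ for the matrix units of $M_n(F)$ and compose permutations from right to left. A tuple $(g_1,\dots,g_n)$ of elements of a group $G$ defines a $G$-grading on $M_n(F)$ whose component of degree $g$ is spanned by the $e_{ij}$ with $g_ig_j^{-1}=g$. Gradings of this form are called \textit{elementary}.

\begin{definition}\label{DefSimilar}
Tuples $(g_1,\dots,g_n)$ and $(h_1,\dots,h_n)$, taken from possibly different groups, are \textit{similar} if for all $i,j,k,\ell$
$$g_ig_j^{-1}=g_kg_\ell^{-1}\quad\Longleftrightarrow\quad h_ih_j^{-1}=h_kh_\ell^{-1}.$$
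A \textit{finite model} of a tuple is a similar tuple of elements of a finite group.
\end{definition}

Replacing every $h_i$ with $h_ih_1^{-1}$ does not change the elements $h_ih_j^{-1}$, so in a finite model we may always assume that $h_1=1$.

\section{Group-theoretical criterion}\label{SectionCriterion}

The two statements of this section are essentially contained in~\cite[Theorem~3.2, Lemma~5.1, Corollary~5.3]{GS}, where the passage from semigroups to groups is credited to~\cite{CJR}. We prove them directly.

\begin{lemma}\label{LemmaCriterion}
For the elementary grading $\Gamma$ on $M_n(F)$ defined by $(g_1,\dots,g_n)$, the following conditions are equivalent:
\begin{enumerate}
\item $(g_1,\dots,g_n)$ has a finite model;
\item $\Gamma$ is weakly equivalent to an elementary grading by a finite group;
\item $\Gamma$ can be regraded by a finite group;
\item $\Gamma$ can be regraded by a finite semigroup.
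\end{enumerate}
\end{lemma}
\begin{proof}
Similar tuples define gradings with the same nonzero components, so (1) implies (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.

Let $\varphi$ be a weak equivalence between $\Gamma$ and a grading by a finite semigroup $T$, and let $t_{ij}\in T$ be the degree of $\varphi(e_{ij})$. Since $\varphi$ maps distinct nonzero components onto distinct components,
$$t_{ij}=t_{k\ell}\quad\Longleftrightarrow\quad g_ig_j^{-1}=g_kg_\ell^{-1}.$$
In particular, all $t_{ii}$ are equal to one element $\varepsilon$. From $e_{ij}e_{jk}=e_{ik}$ we get $t_{ij}t_{jk}=t_{ik}$, whence $\varepsilon t_{ij}=t_{ij}\varepsilon=t_{ij}$ and $t_{ij}t_{ji}=\varepsilon$ for all $i,j$. Thus the subsemigroup generated by the $t_{ij}$ is a finite group. In this group $t_{i1}t_{j1}^{-1}=t_{ij}$, so $(t_{11},\dots,t_{n1})$ is a finite model.
\end{proof}

\begin{corollary}\label{CorollaryMonotone}
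If $n\in\Omega$ and $1\leqslant m\leqslant n$, then $m\in\Omega$.
\end{corollary}
\begin{proof}
Extend a given $m$-tuple to an $n$-tuple in any way, take a finite model of the latter, and keep its first $m$ entries.
\end{proof}

\section{Regrading small matrix algebras}\label{SectionSmall}

Consider the following three permutations of the set $\mathbb Q$:
$$a(q)=q+1,\qquad b(q)=2q,\qquad
c(q)=\begin{cases} -q & \text{if } q\in 2\mathbb Z,\\ 2-q & \text{if } q\notin 2\mathbb Z.\end{cases}$$
They satisfy
\begin{equation}\label{EqABC}
bab^{-1}=a^2,\qquad c^2=1,\qquad a^2c=ca^{-2},\qquad ac\ne ca^{-1}.
\end{equation}
Indeed, $bab^{-1}(q)=2(q/2+1)=q+2$. The map $c$ preserves both $2\mathbb Z$ and its complement and acts on each of them as a reflection, so $c(c(q))=q$ and $c(q)+2=c(q-2)$. Finally, $ac(0)=1$, whereas $ca^{-1}(0)=c(-1)=3$.

\begin{theorem}\label{TheoremSix}
The tuple $(g_1,\dots,g_6)=(1,\,a,\,a^2,\,b,\,ba,\,c)$ has no finite model.
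\end{theorem}
\begin{proof}
By the choice of the tuple and by~\eqref{EqABC},
\begin{equation}\label{EqPattern}
\begin{aligned}
g_3g_2^{-1}&=g_2g_1^{-1}, &\qquad g_5g_2^{-1}&=g_4g_1^{-1}, &\qquad g_5g_4^{-1}&=g_3g_1^{-1},\\
g_1g_6^{-1}&=g_6g_1^{-1}, & g_3g_6^{-1}&=g_6g_3^{-1}, & g_2g_6^{-1}&\ne g_6g_2^{-1}.
\end{aligned}
\end{equation}
Suppose that $(h_1,\dots,h_6)$ is a finite model with $h_1=1$. Then the $h_i$ satisfy~\eqref{EqPattern} as well. Put $x=h_2$, $y=h_4$, $z=h_6$. The first two conditions give $h_3=x^2$ and $h_5=yx$, and the remaining four become
$$yxy^{-1}=x^2,\qquad z^2=1,\qquad x^2z=zx^{-2},\qquad xz\ne zx^{-1}.$$
Being conjugate, $x$ and $x^2$ have the same finite order. Hence they generate the same subgroup, and $x=x^{2m}$ for some $m\geqslant 1$. But then
$$xz=x^{2m}z=zx^{-2m}=zx^{-1},$$
a contradiction.
\end{proof}

\begin{remark}
The first five entries of the tuple record the relation $bab^{-1}=a^2$. One further entry is enough for the rest of~\eqref{EqABC}, since those three conditions only say whether certain pairs $e_{i6}$, $e_{6i}$ lie in a common component.
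\end{remark}

We turn to the lower bound. The separation of the abelian case and the role of elements of order $2$ come from the proof of~\cite[Theorem~5.8]{GS}. One construction will cover the eight cases considered there.

\begin{theorem}\label{TheoremThree}
Every triple $(g_1,g_2,g_3)$ of elements of a group has a finite model.
\end{theorem}
\begin{proof}
Put $x=g_1g_2^{-1}$, $y=g_2g_3^{-1}$, $z=g_3g_1^{-1}$, so that
\begin{equation}\label{EqDegrees}
\bigl(g_ig_j^{-1}\bigr)_{i,j}=\begin{pmatrix} 1 & x & z^{-1}\\ x^{-1} & 1 & y\\ z & y^{-1} & 1\end{pmatrix}.
\end{equation}
Since $xyz=1$, any two of $x,y,z$ generate the same group $K$.

Suppose that $K$ is abelian. Then $K$ is the direct product of $\mathbb Z^r$ and a finite group. Reducing $\mathbb Z^r$ modulo a sufficiently large integer, we obtain a homomorphism $\pi$ from $K$ to a finite group that is injective on the set of entries of~\eqref{EqDegrees}. The elements $h_i=\pi(g_ig_1^{-1})$ form a finite model.

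Suppose that $K$ is not abelian. Then no two of $x,y,z$ commute, so the sets $\lbrace 1\rbrace$, $\lbrace x^{\pm1}\rbrace$, $\lbrace y^{\pm1}\rbrace$, $\lbrace z^{\pm1}\rbrace$ are pairwise disjoint. Consequently, a triple with non-abelian $K$ is determined up to similarity by which of $x,y,z$ have order $2$. They cannot all have order $2$, for then $xy=(xy)^{-1}=yx$. A cyclic shift of the $g_i$ shifts $x,y,z$ cyclically and does not affect the existence of a finite model, so we may assume that $z^2\ne 1$. In $S_5$ take
$$\sigma=\begin{cases}(2\,3) & \text{if } x^2=1,\\ (1\,2\,3) & \text{if } x^2\ne 1,\end{cases}
\qquad
\tau=\begin{cases}(3\,4) & \text{if } y^2=1,\\ (3\,4\,5) & \text{if } y^2\ne 1.\end{cases}$$
These cycles have exactly one point in common. Hence they do not commute, and $\sigma\tau$ is a cycle of length at least $3$. For the triple $(\sigma\tau,\tau,1)$ the roles of $x,y,z$ are played by $\sigma$, $\tau$, $(\sigma\tau)^{-1}$. They generate a non-abelian group, and the elements of order $2$ occupy the same positions as among $x,y,z$. Thus $(\sigma\tau,\tau,1)$ is a finite model.
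\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
By Lemma~\ref{LemmaCriterion}, Theorems~\ref{TheoremSix} and~\ref{TheoremThree} give $6\notin\Omega$ and $3\in\Omega$. Corollary~\ref{CorollaryMonotone} now shows that $\Omega=\lbrace 1,\dots,n_0\rbrace$ with $3\leqslant n_0\leqslant 5$. The remaining assertions follow from the equivalence of conditions (2), (3), and (4) in Lemma~\ref{LemmaCriterion}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Baumslag}
G.~Baumslag, A non-cyclic one-relator group all of whose finite quotients are cyclic, \textit{J. Austral. Math. Soc.} \textbf{10} (1969), 497--498.

\bibitem{CJR}
M.\,V.~Clase, E.~Jespers, \'A.~del R\'\i o, Semigroup-graded rings with finite support, \textit{Glasgow Math. J.} \textbf{38} (1996), 11--18.

\bibitem{DNRV}
S.~D\u asc\u alescu, C.~N\u ast\u asescu, \'A.~del R\'\i o, F.~Van Oystaeyen, Gradings of finite support. Application to injective objects, \textit{J. Pure Appl. Algebra} \textbf{107} (1996), 193--206.

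\bibitem{DW}
H.~Dietrich, I.\,M.~Wanless, Small partial Latin squares that embed in an infinite group but not into any finite group, arXiv:1705.02540 (2017).

\bibitem{GP}
A.\,S.~Gordienko, A.\,I.~Pekarsky, On the classification of quantum symmetries, arXiv:2511.11923 (2025).

\bibitem{GS}
A.~Gordienko, O.~Schnabel, On weak equivalences of gradings, \textit{J. Algebra} \textbf{501} (2018), 435--457; arXiv:1704.07170.

\bibitem{Higman}
G.~Higman, A finitely generated infinite simple group, \textit{J. London Math. Soc.} \textbf{26} (1951), 61--64.

\end{thebibliography}

\end{document}
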